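\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\WZ}{\operatorname{H}_{\mathrm{WZ}}}
\newcommand{\co}{\operatorname{cor}}
\newcommand{\Mp}{M^{\mathrm{pr}}}
\renewcommand{\labelenumi}{\alph{enumi})}

\title{Wilf--Zeilberger Forms of Arbitrary Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Wilf--Zeilberger cohomology of rational functions in every degree and in any number of variables. For coefficients in an arbitrary difference module, in particular for hypergeometric terms, we show that the cohomology is generated by proper forms and that a proper form which is exact has a proper primitive. As an application, the certificates in creative telescoping for multiple sums of proper terms can always be chosen with integer-linear denominators.
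\end{abstract}

\maketitle

\section*{Introduction}

The method of Wilf and Zeilberger \cite{WZ90} proves a summation identity by exhibiting two hypergeometric terms $g,h$ with $\Delta_1h=\Delta_2g$, where $\Delta_i$ is the forward difference in the variable $x_i$. In \cite{Zeil}, Zeilberger interpreted such a pair as a closed difference form of degree one and introduced closed forms of higher degree, which play the same role for multiple sums. Exact forms only yield sums that telescope. He therefore raised the problem of describing the closed forms modulo the exact ones, that is, the \emph{WZ cohomology}.

The basic case of this problem is that of forms with coefficients in the field $K=k(x_1,\dots,x_n)$ of rational functions. Here two degrees are understood. The closed forms of degree one were described by Chen \cite{Chen} for $n=2$ and by Chen, Koutschan and Wang \cite{CKW} in general. Their result is an additive counterpart of the Ore--Sato theorem on hypergeometric terms (see \cite{AP}). In degree $n$, exactness is the same as summability, which was settled by Chen and Singer \cite{CS} and Hou and Wang \cite{HW} for $n=2$, and by Chen, Du and Fang \cite{CDF} in general. We know of no description in the degrees $2,\dots,n-1$. The first such case asks for the rational solutions of $\Delta_1f_1+\Delta_2f_2+\Delta_3f_3=0$.

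In this article we solve the rational case in all degrees (Theorem \ref{thm: rational}). We prove that
\[
\WZ^p(K)\ \cong\ \bigoplus_{\La}\ K^\La\big/(\Delta_1K^\La+\dots+\Delta_nK^\La),
\]
where $\La$ runs through the subgroups of $\Z^n$ with $\Z^n/\La\cong\Z^p$ and $K^\La$ is the field of $\La$-invariant functions. Thus, up to an exact form, a closed $p$-form is a sum of forms built from rational functions of $p$ integer linear combinations of the variables, and these functions are unique up to summable ones.

This statement is false for hypergeometric terms (Example \ref{ex: binomial}), and our second main result is its replacement. It holds for every difference module $M$, i.e., for every compatible system of linear partial difference equations of finite rank over $K$. We show that $\WZ^p(M)$ is generated by closed \emph{proper} (that is, holonomic) forms in some of the variables, multiplied by rational functions of the remaining ones (Theorem \ref{thm: generation}). We also show that a proper form which is exact has a proper primitive (Theorem \ref{thm: injective}). So for general coefficients we reduce Zeilberger's problem to proper forms. We do not classify the closed proper forms of an arbitrary hypergeometric term.

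\medskip

Like \cite{CS,HW,CDF,CKW}, we expand into partial fractions in one variable and sort the poles by their orbits under the shifts. For a general difference module this expansion is not compatible with the shifts, so there is an obstruction to realizing a given polar part by a closed form. We show that the obstruction vanishes at every pole that is not integer-linear. To this end we allow complexes as coefficients and reduce, one variable at a time, to a flatness statement. The flatness follows from Bernstein's theorem on holonomic modules together with results of Loeser and Sabbah \cite{LS,Sab}, of which we include proofs in the form that we need.

\medskip

The article is organized as follows. Section \ref{sec: notation} fixes the notation, and in Section \ref{sec: homology} we express WZ cohomology as group homology, which makes it independent of coordinates. The rational case is treated in Section \ref{sec: rational}. In Section \ref{sec: proper} we study the proper elements of a difference module, and in Section \ref{sec: reduction} we prove the results for general coefficients. The last section contains the application to creative telescoping.

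\section{Notation and basic definitions}\label{sec: notation}

Throughout, $k$ is a field of characteristic zero, $S=k[x_1,\dots,x_n]$, and $K$ is the field of fractions of $S$. The group $G=\Z^n$, with standard basis $e_1,\dots,e_n$, acts on $K$ by $(\s^vf)(x)=f(x+v)$. On any $G$-module we write $\s^v$ for the action of $v$, and we set $\s_i=\s^{e_i}$ and $\Delta_i=\s_i-1$. The coinvariants of a $G$-module $V$ are $V_G=V/\sum_i\Delta_iV$. The residue field of a prime ideal $\p$ is denoted by $\kappa(\p)$.

By a \emph{sublattice} we always mean a subgroup $\La\subseteq G$ such that $G/\La$ is torsion free. Its \emph{corank} is the rank of $G/\La$. A change of basis of $G$ amounts to a unimodular change of the variables. If $\La$ has rank $s$, we may thus assume that it is spanned by the last $s$ basis vectors. Then $S^\La=k[x_1,\dots,x_{n-s}]$ and $K^\La=k(x_1,\dots,x_{n-s})$.

\begin{lem}\label{lem: stable ideals}
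The stabilizer in $G$ of an ideal $\ida\subseteq S$ is a sublattice. If a sublattice $\La$ stabilizes $\ida$, then $\ida$ is generated by $\ida\cap S^\La$. In particular, if $\La$ has rank $s$ and stabilizes a prime $\p$, then $\kappa(\p)=E(y_1,\dots,y_s)$ is a rational function field on which $\La\cong\Z^s$ acts by shifting the $y_j$ and fixing $E$.
\end{lem}

\begin{proof}
Assume that $mv$ stabilizes $\ida$ for some $m\geq1$, and let $f\in\ida$. The polynomial $f(x+tv)\in S[t]$ takes values in $\ida$ at infinitely many integers $t$, so its coefficients lie in $\ida$. Hence $\ida$ is stable under $\s^{\pm v}$ and under the derivative in the direction $v$. This proves the first claim. For the second, write $S=S^\La[y_1,\dots,y_s]$. As $\ida$ is stable under all $\partial/\partial y_j$, Taylor's formula shows that it contains the coefficients in $S^\La$ of each of its elements. The last claim follows with $E=\kappa(\p\cap S^\La)$.
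\end{proof}

A polynomial is \emph{integer-linear} if it is a product of polynomials $q(\ell)$, where $0\neq q\in k[t]$ and $\ell\neq0$ is a linear form with integer coefficients. We write $R\subseteq K$ for the localization of $S$ at the integer-linear polynomials. It is a Noetherian factorial ring. For a sublattice $\La$ we write $R_\La\subseteq K^\La$ for the ring attached in the same way to $G/\La$. The ring $R$ is a localization of a polynomial ring over $R_\La$, so it is flat over $R_\La$.

A module over $S$, $R$ or $K$ is called \emph{equivariant} if it carries an action of $G$ with $\s^v(fu)=\s^v(f)\s^v(u)$. A \emph{difference module} is an equivariant $K$-vector space of finite dimension. Those of dimension one are the spaces $Kh$, where $h$ is a hypergeometric term. For example, a character $z\colon G\to k^\times$ defines the module $Kz^x$ with $\s^v(z^x)=z(v)z^x$.

\begin{lem}\label{lem: projective}
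The only $G$-stable ideals of $R$ are $0$ and $R$. An equivariant $R$-module that is finitely generated over $R$ is projective.
\end{lem}

\begin{proof}
The first claim follows from Lemma \ref{lem: stable ideals}, since $S^G=k$. The Fitting ideals of a finitely generated equivariant module are $G$-stable, so each is $0$ or $R$. This implies projectivity \cite[Prop.~20.8]{Eis}.
\end{proof}

\begin{Def}
Let $V$ be a $G$-module. A \emph{$p$-form} with coefficients in $V$ is an expression $\sum_{|I|=p}u_I\,\delta x_I$, where $u_I\in V$ and $\delta x_I=\delta x_{i_1}\wedge\dots\wedge\delta x_{i_p}$ for $I=\{i_1<\dots<i_p\}$. We set
\[
d(u\,\delta x_I)=\sum_{j=1}^n\Delta_j(u)\,\delta x_j\wedge\delta x_I .
\]
A form is \emph{closed} if it lies in the kernel of $d$ and \emph{exact} if it lies in the image of $d$. The group of closed $p$-forms modulo exact ones is denoted by $\WZ^p(V)$.
\end{Def}

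\section{Forms and homology}\label{sec: homology}

In this section we collect the formal properties of WZ cohomology. A general reference is \cite{Brown}.

The homology $\HH_i(G,V)$ is computed by the Koszul complex $V\otimes\bigwedge^i\Z^n$ of the operators $\Delta_1,\dots,\Delta_n$. For $J\subseteq\{1,\dots,n\}$ let $e_J$ be the corresponding basis vector of the exterior power, and define $\varepsilon_J=\pm1$ by $\delta x_J\wedge\delta x_{J^c}=\varepsilon_J\,\delta x_1\wedge\dots\wedge\delta x_n$. The map $ue_J\mapsto\varepsilon_Ju\,\delta x_{J^c}$ transforms the Koszul differential in degree $i$ into $(-1)^{i-1}d$. We use it to identify
\[
\WZ^p(V)=\HH_{n-p}(G,V).
\]

If $\La$ is a sublattice and $C$ is a bounded chain complex of $\La$-modules, then $\HH_i(\La,C)$ denotes the homology of $P\otimes_{\Z[\La]}C$, where $P$ is a free resolution of $\Z$. It commutes with direct limits and takes short exact sequences to long exact sequences. For $\La'\subseteq\La$ there are corestriction maps
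\[
\co_{\La'}^\La\colon\HH_i(\La',C)\to\HH_i(\La,C),
\]
which are transitive and natural in $C$. As $\La$ acts trivially on $\HH_i(\La,C)$, they factor through the $\La$-coinvariants.

\begin{lem}\label{lem: formal}
\mbox{}
\begin{enumerate}
\item Assume that $C=\bigoplus_jC^{(j)}$ and that $\La$ permutes the summands, with stabilizers $\La_j$. Then corestriction gives an isomorphism $\bigoplus_j\HH_i(\La_j,C^{(j)})\to\HH_i(\La,C)$, where $j$ runs through representatives of the orbits.
\item Let $G'$ be spanned by $e_1,\dots,e_{n-1}$, let $\La_0\subseteq G'$ be a sublattice and $\La=\La_0\oplus\Z e_n$. If $C'$ is the cone of $\Delta_n\colon C\to C$, then $\HH_i(\La,C)=\HH_i(\La_0,C')$. This identification is natural in $C$ and compatible with corestriction in $\La_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part a) is Shapiro's lemma. For b), take for $P$ the tensor product of a free resolution over $\Z[G']$ with the two-term resolution over $\Z[\Z e_n]$.
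\end{proof}

Corestriction can be written down explicitly. Let $v_1,\dots,v_s$ be a basis of $\La$ and choose $a_{jm}\in\Z[G]$ with $\s^{v_j}-1=\sum_ma_{jm}\Delta_m$. The exterior powers of the matrix $(a_{jm})$ define a morphism from the Koszul complex of $\La$ to that of $G$, and this morphism induces $\co_\La^G$. In particular, an invariant $u\in V^\La=\HH_s(\La,V)$ is sent to the class of the closed $(n-s)$-form
\begin{equation}\label{eqn: omega}
\omega_\La(u)=\sum_{|J|=s}\varepsilon_J\,\det\big((a_{jm})_{1\leq j\leq s,\ m\in J}\big)(u)\ \delta x_{J^c}.
\end{equation}
Up to sign, this class is independent of the choices. We fix them for every $\La$.

\begin{ex}\label{ex: triple}
Let $n=3$ and $\La=\Z\cdot(1,1,-1)$. The elements of $K^\La$ are the functions $f=r(x_1+x_3,x_2+x_3)$, and $\s_1\s_2\s_3^{-1}-1=\s_3^{-1}(\Delta_1+\s_1\Delta_2-\Delta_3)$. Therefore
\[
\omega_\La(\s_3f)=f\,\delta x_2\wedge\delta x_3-\s_1(f)\,\delta x_1\wedge\delta x_3-f\,\delta x_1\wedge\delta x_2 .
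\]
That this form is closed is the identity $\Delta_1f+\Delta_2(\s_1f)-\Delta_3f=0$.
\end{ex}

\section{Rational forms}\label{sec: rational}

In this section we show that the forms (\ref{eqn: omega}) account for the whole WZ cohomology of the rational functions. For $n\geq1$ we write $y=x_n$ and $K'=k(x_1,\dots,x_{n-1})$. The group $G$ preserves $K'[y]$ and the degree in $y$, and it permutes the monic irreducible polynomials $\pi\in K'[y]$. We denote the stabilizer of $\pi$ by $\La_\pi$.

\begin{lem}\label{lem: poles}
Let $\pi\in K'[y]$ be monic and irreducible.
\begin{enumerate}
\item The group $\La_\pi$ is a sublattice of rank $s<n$, and $K'[y]/(\pi)$ is a rational function field in $s$ variables, over a field of characteristic zero, on which $\La_\pi$ acts by shifts.
\item The reduction map $K'[y]_{<\deg\pi}\to K'[y]/(\pi)$ is an isomorphism of $\La_\pi$-modules.
\end{enumerate}
\end{lem}

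\begin{proof}
For a), apply Lemma \ref{lem: stable ideals} to the prime $(\pi)\cap S$ and note that $\s_n\pi\neq\pi$. Part b) is division with remainder.
\end{proof}

\begin{thm}\label{thm: rational}
Let $z\colon G\to k^\times$ be a character, possibly trivial, and let $M=Kz^x$. For $0\leq p\leq n$, the maps $\omega_\La$ induce an isomorphism
\[
\bigoplus_{\La\text{ of corank }p}(M^\La)_G\ \longrightarrow\ \WZ^p(M).
\]
If $k$ is algebraically closed, the same holds for $M=Rz^x$.
\end{thm}

\begin{proof}
For any $G$-module $V$, corestriction defines maps
\[
\varphi_V\colon\bigoplus_{\La\text{ of rank }i}(V^\La)_G\to\HH_i(G,V),
\]
which are compatible with direct sums in $V$. We show that $\varphi_M$ is bijective for all $i$ by induction on $n$, for all fields $k$ and characters $z$ at once. The case $n=0$ is clear. For $n\geq1$, partial fractions give a decomposition
\begin{equation}\label{eqn: partial fractions}
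Kz^x=K'[y]z^x\ \oplus\ \bigoplus_{r\geq1}\bigoplus_\pi\pi^{-r}K'[y]_{<\deg\pi}\,z^x .
\end{equation}
The first summand is $G$-stable and the others are permuted by $G$.

\medskip\noindent\emph{First step: The polynomial part.} Let $V=K'[y]z^x$. If $z(e_n)\neq1$, then $\Delta_n$ multiplies leading coefficients by $z(e_n)-1$. It is thus bijective on $V$ and hence on every $V^\La$, so the source and the target of $\varphi_V$ vanish.

Assume that $z(e_n)=1$. Then $\Delta_n$ is surjective on $V$ with kernel $M'=K'z^x$. By Lemma \ref{lem: formal} b),
\[
\HH_i(\La_0\oplus\Z e_n,V)=\HH_{i-1}(\La_0,M')
\]
for all sublattices $\La_0\subseteq G'$. The restriction of $\varphi_V$ to the summands with $e_n\in\La$ is therefore, up to signs, the map $\varphi_{M'}$ for the group $G'$. It is bijective by induction.

It remains to see that the summands with $e_n\notin\La$ vanish. For such a sublattice there is a linear form $y'$ with rational coefficients that vanishes on $\La$ and takes the value $1$ at $e_n$. Then $V=M'[y']$ and $V^\La=(M')^\La[y']$. The operator $\Delta_n$ is surjective on this module, so $(V^\La)_G=0$.

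\medskip\noindent\emph{Second step: The polar parts.} Fix $r$ and $\pi$, let $W=\pi^{-r}K'[y]_{<\deg\pi}z^x$, and let $V$ be the sum of the translates of $W$. An element of $G$ outside $\La_\pi$ has only infinite orbits on $G/\La_\pi$. Hence $V^\La=0$ unless $\La\subseteq\La_\pi$. If $\La\subseteq\La_\pi$, then $V^\La$ is the direct sum of the translates of $W^\La$, so $(V^\La)_G=(W^\La)_{\La_\pi}$. Together with Lemma \ref{lem: formal} a), this identifies $\varphi_V$ with the map $\varphi_W$ for the group $\La_\pi$. By Lemma \ref{lem: poles}, the module $W$ is a rational function field in fewer than $n$ variables, twisted by a character. So $\varphi_W$ is bijective by induction. This proves the theorem for $Kz^x$.

\medskip\noindent\emph{Third step: The module $Rz^x$.} Let $k$ be algebraically closed and $R'=R_{\Z e_n}$. Then $R$ is obtained from $R'[y]$ by inverting the polynomials $\pi=y+\ell-a$, where $a\in k$ and $\ell$ is a rational linear form in $x_1,\dots,x_{n-1}$. The difference of two distinct such polynomials is a unit of $R'$. So (\ref{eqn: partial fractions}) is replaced by
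\[
R=R'[y]\oplus\bigoplus_{r\geq1}\bigoplus_\pi\pi^{-r}R' .
\]
The group $\La_\pi$ acts on $R'$ through an isomorphism onto a subgroup of finite index in $G'$. Since $R'$ is unchanged by a rational linear change of variables, it is the ring attached to the lattice $\La_\pi$. The first two steps now apply with $R'$ in place of $K'$.
\end{proof}

The decomposition is reminiscent of Brieskorn's decomposition of the cohomology of an arrangement complement \cite{Bri}. In terms of forms it reads as follows.

\begin{cor}\label{cor: rational}
Every closed rational $p$-form can be written as a finite sum
\[
d\eta+\sum_\La\omega_\La(f_\La),
\]
where $\eta$ is a rational form, the $\La$ are distinct sublattices of corank $p$, and $f_\La\in K^\La$. Such a sum is exact if and only if every $f_\La$ is summable as a rational function of $p$ variables, that is, vanishes in $(K^\La)_G$. \qed
\end{cor}

For $p=1$ the existence of such a decomposition is the structure theorem of \cite{CKW}. The summability of the $f_\La$ is the question decided in \cite{CDF}.

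\begin{ex}
In Example \ref{ex: triple} take $r(u,v)=1/(v-u^2)$. The polynomial $v-u^2$ has trivial stabilizer in $\Z^2$, so $r$ is not summable, by (\ref{eqn: partial fractions}) and Lemma \ref{lem: formal} a). The corresponding closed $2$-form in three variables is therefore not exact.
\end{ex}

\section{Proper elements of difference modules}\label{sec: proper}

The aim of this section is the flatness statement in Corollary \ref{cor: flat homology}. For $v\in\Z^n$ let $|v|=\sum|v_i|$, and let $F_m$ be the $k$-span of the operators $x^a\s^v$ with $|a|+|v|\leq m$. Note that $F_mF_{m'}\subseteq F_{m+m'}$.

\begin{Def}
An element $u$ of an equivariant $S$-module is \emph{holonomic} if $\dim_kF_mu=O(m^n)$. The module is \emph{locally holonomic} if all its elements are holonomic. The holonomic elements of a difference module $M$ are also called \emph{proper}, and the set of these is denoted by $\Mp$. A form is proper if its coefficients are.
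\end{Def}

These notions do not depend on the basis of $G$, and the holonomic elements form an equivariant $S$-submodule.

\begin{lem}\label{lem: Bernstein}
Locally holonomic modules are closed under submodules, quotients and extensions. If $N$ is locally holonomic, then the kernel and the cokernel of $\Delta_n$ on $N$ are locally holonomic with respect to $x_1,\dots,x_{n-1}$ and $G'$.
\end{lem}

\begin{proof}
The operators $t_i=\s_i$ and $\partial_i=-\s_i^{-1}x_i$ satisfy the relations of the Weyl algebra $A_n$. If $(B_m)$ is the filtration of $A_n$ by total degree, then
\[
B_m\subseteq F_{2m}\qquad\text{and}\qquad(t_1\cdots t_n)^mF_m\subseteq B_{(n+3)m}.
\]
As the $t_i$ act bijectively, $u$ is holonomic if and only if $A_nu$ is a holonomic $A_n$-module. Holonomic $A_n$-modules are closed under submodules, quotients and extensions, and $A_n$ is Noetherian. This gives the first claim. By Bernstein's theorem \cite[Chapter 1, \S6]{Bjork}, the kernel and the cokernel of $t_n-1$ on a holonomic $A_n$-module are holonomic $A_{n-1}$-modules. Applying it to the modules $A_nu$ gives the second claim.
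\end{proof}

\begin{lem}\label{lem: torsion}
A holonomic element $u$ that is annihilated by a non-zero polynomial is annihilated by an integer-linear polynomial.
\end{lem}

\begin{proof}
The annihilator of $u$ contains a product of associated primes of $Su$. So it suffices to show that each such prime $\p$ contains an integer-linear polynomial. We have $\p\neq0$, and $\p$ is the annihilator of some $w\in Su$. Let $\La$ be the stabilizer of $\p$, let $s$ be its rank, and let $t=\dim S/\p$.

As $v$ runs through a complement of $\La$ in $G$, the primes $\s^v\p$ are pairwise incomparable. Hence the sum of the modules $S\s^vw\cong S/\s^v\p$ is direct, and $\dim F_mw$ grows at least like $m^{t+n-s}$. Since $w$ is holonomic, $t\leq s$. By Lemma \ref{lem: stable ideals}, $\p$ is generated by $\p\cap S^\La$, and $\dim S^\La/(\p\cap S^\La)=t-s$. So $\p\cap S^\La$ is a non-zero maximal ideal of $S^\La$. It therefore contains a non-zero polynomial in one of the variables of $S^\La$.
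\end{proof}

The next proposition is a form of results of Loeser and Sabbah \cite{LS,Sab}. In dimension one, compare \cite{AP}.

\begin{prop}\label{prop: proper part}
For every difference module $M$, the set $\Mp$ is a finitely generated projective $R$-module, and $K\otimes_R\Mp=M$.
\end{prop}

\begin{proof}
Let $N\subseteq M$ be the free $S$-module spanned by a basis of $M$. Choose $0\neq g\in S$ such that $N$ and all $\s_iN$ span the same module over $S[1/g]$. For an irreducible polynomial $P\in S$, taken up to a constant factor, and for $v\in G$, consider the lattice
\[
L_{P,v}=S_{(P)}\cdot\s^vN
\]
over the discrete valuation ring $S_{(P)}$. We have $\s^wL_{P,v}=L_{\s^wP,v+w}$. Moreover, $L_{P,v}=L_{P,v+e_i}$ unless $P$ divides $\s^vg$.

Let $\La_P$ be the stabilizer of $(P)$ and let $c$ be its corank. By Lemma \ref{lem: stable ideals}, $c=1$ if $P$ is integer-linear and $c\geq2$ otherwise. The $v$ with $P\mid\s^vg$ form finitely many cosets of $\La_P$. Thus, for each fixed $w\in G$, we have $L_{P,v}=L_{P,v+w}$ for all $v$ outside finitely many cosets. We apply this to the vectors $w$ of a basis of $G$ that extends a basis of $\La_P$. It follows that $v\mapsto L_{P,v}$ is constant on the preimage of each connected component of the complement of a large cube in the grid $G/\La_P\cong\Z^c$.

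\medskip\noindent\emph{First step: Construction of an $R$-module $L$.} If $c\geq2$, the complement of the cube is connected, and we denote the constant value by $L_P$. Then $\s^wL_P=L_{\s^wP}$. We have $L_P=L_{P,0}$ if $P$ divides no shift of $g$, and also if $P=\s^{-v}P_0$ with $P_0\mid g$ and $v$ outside finitely many cosets of $\La_{P_0}$. So $L_P=L_{P,0}$ for all but finitely many $P$.

The $P$ with $c\geq2$ are exactly the primes of $R$. Therefore $L=\bigcap_PL_P\subseteq M$ is a $G$-stable $R$-module with $bRN\subseteq L\subseteq b^{-1}RN$ for some $0\neq b\in S$. It is finitely generated, it spans $M$, and it is projective by Lemma \ref{lem: projective}. We will show that $L=\Mp$.

\medskip\noindent\emph{Second step: Poles along integer-linear polynomials.} Let $c=1$ and let $L^+$ be one of the two constant values. It is stable under $\La_P$, and the lattices $L_{P,v}$ form finitely many orbits under $\La_P$. Hence they all lie between $P^jL^+$ and $P^{-j}L^+$ for some $j$. So there is an $a$ such that
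\begin{equation}\label{eqn: bounded}
L_{P,v}\subseteq P^{-a}L_{P,w}\qquad\text{for all }v,w\in G.
\end{equation}
The same $a$ works for the shifts of $P$, and $a=0$ works if $P$ divides no shift of $g$. We can thus choose one $a$ for all integer-linear $P$.

\medskip\noindent\emph{Third step: $L=\Mp$.} Let $u\in L$. Dividing $N$ by a non-zero polynomial changes none of the $L_P$, so we may assume that $u\in N$. Let $Q_m$ be the product of $b$ and the $a$-th powers of the irreducible integer-linear polynomials that divide some $\s^wg$ with $|w|\leq m$. A polynomial $q(\ell)$ has only $O(m)$ different shifts by such $w$, so $\deg Q_m=O(m)$.

Let $|v|\leq m$. We have $\s^vu\in L\subseteq b^{-1}RN$. Together with (\ref{eqn: bounded}), this gives $Q_m\s^vu\in L_{P,0}$ for all irreducible $P$, that is, $Q_m\s^vu\in N$. Each $\s_i^{\pm1}$ raises the maximal degree of the coordinates of a vector by at most a constant, where the degree of a rational function is that of its numerator minus that of its denominator. So $Q_mF_mu$ consists of vectors of polynomials of degree $O(m)$, and $u$ is holonomic.

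Conversely, the image of an element of $\Mp$ in the $R$-module $M/L$ is a holonomic torsion element. By Lemma \ref{lem: torsion} it is annihilated by a unit of $R$, so it is zero.
\end{proof}

\begin{ex}\label{ex: proper terms}
Let $h=z^x\prod_j\Gamma(\ell_j+a_j)^{\pm1}$, where the $\ell_j$ are non-zero integer linear forms and $a_j\in k$, and let $M=Kh$. The quotients $\s^v(h)/h$ are units of $R$, so $\Mp=Ih$ for a non-zero $G$-stable fractional ideal $I$. Applying Lemma \ref{lem: projective} to $I\cap R$ and to $\{r\in R\mid rI\subseteq R\}$ gives $\Mp=Rh$. For algebraically closed $k$, the elements of $Rh$ are, as formal terms, proper hypergeometric terms in the sense of \cite{WZ92}.
\end{ex}

\begin{cor}\label{cor: flat}
A locally holonomic equivariant $R$-module is flat over $R$.
\end{cor}

\begin{proof}
Passing to a direct limit, we may assume that the module $N$ is generated over $R$ by the shifts of finitely many elements. It is torsion free by Lemma \ref{lem: torsion}, so it embeds into $M=K\otimes_RN$. If $F_{m_0}u$ contains $t$ elements that are linearly independent over $K$, then $\dim F_{m+m_0}u\geq t\binom{m+n}{n}$ for all $m$. For holonomic $u$ this bounds $t$ independently of $m_0$. Hence $M$ is a difference module and $N\subseteq\Mp$. By Proposition \ref{prop: proper part}, $N$ is finitely generated over $R$, and by Lemma \ref{lem: projective} it is projective.
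\end{proof}

\begin{cor}\label{cor: flat homology}
Let $M$ be a difference module and $\La$ a sublattice. Then $\HH_i(\La,\Mp)$ is flat over $R_\La$ for all $i$.
\end{cor}

\begin{proof}
Assume that $\La$ is spanned by the last $s$ basis vectors. Its Koszul complex is obtained from $\Mp$ by taking successively the cones of $\Delta_n,\dots,\Delta_{n-s+1}$. At each stage, the new homology modules are extensions of kernels by cokernels of the operator on the previous ones. By Lemma \ref{lem: Bernstein}, $\HH_i(\La,\Mp)$ is a locally holonomic equivariant $R_\La$-module in the remaining $n-s$ variables. Now apply Corollary \ref{cor: flat}.
\end{proof}

\section{Reduction to proper forms}\label{sec: reduction}

In this section we prove the results for arbitrary difference modules. The induction passes from a module to the cone of $\Delta_n$, and from $K$ to the residue fields of the poles. We therefore work with complexes and with all primes of $R$.

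\begin{Def}
A bounded chain complex $C$ of equivariant $R$-modules is \emph{admissible} if its terms are flat over $R$ and $\HH_i(\La,C)$ is flat over $R_\La$ for all $i$ and all sublattices $\La$, including $\La=0$.
\end{Def}

By Proposition \ref{prop: proper part} and Corollary \ref{cor: flat homology}, the module $\Mp$, placed in degree zero, is admissible.

Let $\p$ be a prime of $R$ that is stabilized by a sublattice $\La$, and set $C(\p)=\kappa(\p)\otimes_RC$. Let $\La'\subseteq\La$ be a sublattice and $f\in\kappa(\p)^{\La'}$. Then $u\mapsto f\otimes u$ is a $\La'$-equivariant morphism $C\to C(\p)$. We write $f\cdot\alpha$ for the image of $\alpha\in\HH_i(\La',C)$ under it. The classes
\[
\co_{\La'}^\La(f\cdot\alpha)\in\HH_i(\La,C(\p))
\]
will be called \emph{standard}.

\begin{prop}\label{prop: main}
Let $C$ be an admissible complex and $\La$ a sublattice.
\begin{enumerate}
\item If $\La$ stabilizes a prime $\p$ of $R$, then every element of $\HH_i(\La,C(\p))$ is a sum of standard classes.
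\item The map $\HH_i(\La,C)\to\HH_i(\La,K\otimes_RC)$ is injective.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on the rank $s$ of $\La$, for all $n$, $C$ and $\p$ at once. Let $s=0$. The complex $C$ is bounded and has flat terms and flat homology. Starting from the lowest degree, we see that its modules of cycles and boundaries are flat. Thus the homology of $C(\p)$ is $\kappa(\p)\otimes_R\HH_i(C)$. This gives a), and b) follows because flat modules are torsion free.

Let $s\geq1$. We may assume that $\La$ is spanned by the last $s$ basis vectors. Write $\La=\La_0\oplus\Z e_n$ with $\La_0\subseteq G'$, and set
\[
y=x_n,\quad R'=R_{\Z e_n},\quad\p'=\p\cap R',\quad\kappa'=\kappa(\p'),\quad\kappa=\kappa(\p),\quad A=\kappa'\otimes_{R'}R .
\]
By Lemma \ref{lem: stable ideals}, $\p=\p'R$, and $\kappa=\kappa'(y)$ is a rational function field in $s$ variables on which $\La$ acts by shifts. So Lemma \ref{lem: poles} applies to $\kappa'[y]$ and $\La$. The ring $A$ is a $\La$-stable subring of $\kappa$, and it is a localization both of $\kappa'[y]$ and of $R/\p$. Hence
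\[
\kappa/A=\bigoplus_\pi A[1/\pi]/A,
\]
where $\pi$ runs through the monic irreducible polynomials in $\kappa'[y]$ that are not units of $A$. For such a $\pi$, the field $A/\pi A=\kappa'[y]/(\pi)$ is the residue field of a prime $\p_\pi$ of $R$. This prime is stabilized by the stabilizer $\La_\pi\subseteq\La$ of $\pi$, which is a sublattice of rank less than $s$. Since the terms of $C$ are flat, there is a long exact sequence
\begin{equation}\label{eqn: les}
\cdots\to\HH_i(\La,A\otimes_RC)\xrightarrow{\ \iota\ }\HH_i(\La,C(\p))\xrightarrow{\ \rho\ }\HH_i(\La,(\kappa/A)\otimes_RC)\to\cdots .
\end{equation}

\medskip\noindent\emph{First step: Every class in the target of $\rho$ is the image of a sum of standard classes.} Put $T_r=\pi^{-r}A/A$. By Lemma \ref{lem: formal} a) it suffices to treat a class that comes by corestriction from an element $\beta\in\HH_i(\La_\pi,T_r\otimes_RC)$, for some $\pi$ and some $r\geq0$. We use induction on $r$, the case $r=0$ being trivial.

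As $\La_\pi$ fixes $\pi$, multiplication by $\pi^r$ gives an exact sequence of $R$-modules with $\La_\pi$-action
\[
0\to T_{r-1}\to T_r\to\kappa(\p_\pi)\to0,
\]
which stays exact after tensoring with $C$. By the induction on $s$, the image of $\beta$ in $\HH_i(\La_\pi,C(\p_\pi))$ is of the form
\[
\sum_j\co_{\La_j}^{\La_\pi}(\bar f_j\cdot\alpha_j),\qquad\bar f_j\in\kappa(\p_\pi)^{\La_j},\quad\alpha_j\in\HH_i(\La_j,C),
\]
with sublattices $\La_j\subseteq\La_\pi$. Let $f_j\in\kappa'[y]$ be the representative of $\bar f_j$ of degree less than $\deg\pi$. By Lemma \ref{lem: poles} b) it is fixed by $\La_j$. We can therefore form the class
\[
\gamma=\sum_j\co_{\La_j}^{\La_\pi}\big((f_j\pi^{-r})\cdot\alpha_j\big)\in\HH_i(\La_\pi,\pi^{-r}A\otimes_RC).
\]
Its image in $\HH_i(\La,C(\p))$ is a sum of standard classes. Moreover, $\gamma$ and $\beta$ have the same image in $\HH_i(\La_\pi,C(\p_\pi))$. So $\beta$ differs from the image of $\gamma$ by a class that comes from $\HH_i(\La_\pi,T_{r-1}\otimes_RC)$, and the induction on $r$ applies to this class.

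\medskip\noindent\emph{Second step: The image of $\iota$ consists of sums of standard classes.} Let $C'$ be the cone of $\Delta_n$ on $C$. It is a bounded complex of flat $R'$-modules, equivariant under $G'$. For a sublattice $\La_1\subseteq G'$, the module $\HH_i(\La_1,C')=\HH_i(\La_1\oplus\Z e_n,C)$ is flat over $R_{\La_1\oplus\Z e_n}=R'_{\La_1}$. Thus $C'$ is an admissible complex in $n-1$ variables.

We have $A\otimes_RC=\kappa'\otimes_{R'}C$, and $\s_n$ fixes $\kappa'$. So the cone of $\Delta_n$ on this complex is $C'(\p')$, and Lemma \ref{lem: formal} b) gives
\begin{equation}\label{eqn: polynomial part}
\HH_i(\La,A\otimes_RC)=\HH_i(\La_0,C'(\p')).
\end{equation}
By the induction on $s$, the right hand side consists of sums of classes $\co_{\La_1}^{\La_0}(f\cdot\alpha)$ with $f\in(\kappa')^{\La_1}$ and $\alpha\in\HH_i(\La_1,C')$. The map $\iota$ sends such a class to the standard class defined by $\La_1\oplus\Z e_n$, $f$ and $\alpha$.

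\medskip\noindent\emph{Third step: Conclusion.} Part a) follows from the first two steps and the exactness of (\ref{eqn: les}). For b), take $\p=0$. By the first step, $\rho$ is surjective in every degree, so $\iota$ is injective. By (\ref{eqn: polynomial part}), the map in b) is the composition of
\[
\HH_i(\La,C)=\HH_i(\La_0,C')\to\HH_i(\La_0,K'\otimes_{R'}C')
\]
with $\iota$, and the displayed map is injective by induction.
\end{proof}

Taking $C=\Mp$ and $\p=0$, we obtain the following two theorems.

\begin{thm}\label{thm: generation}
Let $M$ be a difference module. Every element of $\WZ^p(M)$ is a finite sum of classes $\co_\La^G(f\cdot\alpha)$, where $\La$ is a sublattice of corank at most $p$, $f\in K^\La$ and $\alpha\in\HH_{n-p}(\La,\Mp)$. \qed
\end{thm}

The bound on the corank holds because $\HH_i(\La,-)$ vanishes on modules when $i$ exceeds the rank of $\La$. To describe a summand in terms of forms, let $c$ be the corank of $\La$ and change the variables so that $\La$ is spanned by $e_{c+1},\dots,e_n$. Then the summand is represented by
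\[
f(x_1,\dots,x_c)\ \delta x_1\wedge\dots\wedge\delta x_c\wedge\eta,
\]
where $\eta$ is a proper form of degree $p-c$ in $\delta x_{c+1},\dots,\delta x_n$ that is closed with respect to the variables $x_{c+1},\dots,x_n$.

\begin{thm}\label{thm: injective}
Let $M$ be a difference module. For every sublattice $\La$ and every $i$, the map $\HH_i(\La,\Mp)\to\HH_i(\La,M)$ is injective. In particular, a proper form that is exact over $M$ is the differential of a proper form. \qed
\end{thm}

In low degrees the two theorems give a direct comparison.

\begin{cor}
The map $\WZ^p(\Mp)\to\WZ^p(M)$ is bijective for $p\leq1$. For $p=2$ it is injective, and its cokernel is spanned by the forms $\omega_\La(u)$ with $\La$ of corank two and $u\in M^\La$.
\end{cor}

\begin{proof}
If $\La$ has corank at most one, then $K^\La\subseteq R$, so the corresponding classes in Theorem \ref{thm: generation} are proper. If $\La$ has corank two, then $\HH_{n-2}(\La,M)=M^\La$.
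\end{proof}

\begin{ex}\label{ex: binomial}
In contrast to Theorem \ref{thm: rational}, the sublattices of corank less than $p$ cannot be omitted from Theorem \ref{thm: generation}. Let
\[
h=2^{-x_1}\binom{x_1}{x_2},\qquad g=-2^{-x_1-1}\binom{x_1}{x_2-1},\qquad M=Kh .
\]
By Pascal's rule the form $g\,\delta x_1+h\,\delta x_2$ is closed. It is not exact, because the binomial coefficient has no hypergeometric antidifference in $x_2$ (see \cite[Chapter 5]{PWZ}).

On the other hand, no $v\neq0$ fixes a non-zero element of $M$. Indeed, for $r\in K^\times$ the orders of $\s^v(rh)/(rh)$ along the lines $x_1=j$, $j\in\Z$, add up to $v_1$, and those along the lines $x_2=j$ add up to $-v_2$. So the sublattices of corank one contribute nothing to $\WZ^1(M)$.
\end{ex}

\section{Denominators of certificates}\label{sec: certificates}

In this last section we apply Theorem \ref{thm: injective} to multiple sums. Let $h$ be an element of a difference module $M$, to be summed over $x_1,\dots,x_s$. A \emph{telescoper} for $h$ is a non-zero operator $T$, polynomial in $x_{s+1},\dots,x_n$ and $\s_{s+1},\dots,\s_n$, such that
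\[
Th=\Delta_1u_1+\dots+\Delta_su_s
\]
for some $u_1,\dots,u_s\in M$. The $u_i$ are called \emph{certificates}.

Wilf and Zeilberger \cite{WZ92} showed that a proper hypergeometric term has some telescoper with proper certificates. That telescoper need not be of minimal order. For $s\geq2$ the certificates are far from unique, and the search for smaller telescopers has relied on estimates for their denominators (see e.g. \cite{CHM}). The following corollary shows that no telescoper is lost by allowing only integer-linear denominators.

\begin{cor}\label{cor: certificates}
Let $M$ be a difference module and $1\leq s\leq n$. Then
\[
\Mp\cap(\Delta_1M+\dots+\Delta_sM)=\Delta_1\Mp+\dots+\Delta_s\Mp .
\]
Hence every telescoper for a proper element admits proper certificates. In particular, let $h$ be as in Example \ref{ex: proper terms} and $r\in R$. Then every telescoper for $rh$ admits certificates $r_1h,\dots,r_sh$ in which the $r_i$ have integer-linear denominators.
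\end{cor}

\begin{proof}
The equality is Theorem \ref{thm: injective} for $i=0$ and the sublattice spanned by $e_1,\dots,e_s$. The other claims follow because $\Mp$ is stable under $T$ and $(Kh)^{\mathrm{pr}}=Rh$.
\end{proof}

The corollary applies in particular to $T=1$, that is, to the summability problem for multivariate hypergeometric terms \cite[Problem 9]{CK}. It does not decide that problem, because it does not bound the set of linear forms that occur. These need not occur in the term itself.

\begin{ex}
Let $h=(-1)^{x_1}\Gamma(x_1)\Gamma(x_2)$. From $\s_1h=-x_1h$ and $\s_2h=x_2h$ we get
\[
h=\Delta_2\Big(\frac{h}{x_1+x_2-1}\Big)-\Delta_1\Big(\frac{h}{x_1+x_2-1}\Big).
\]
There are no certificates whose denominators are products of polynomials in $x_1$ and polynomials in $x_2$. Indeed, the coinvariants of $(k(x_1)\otimes_kk(x_2))h$ are the tensor product of the coinvariants of $k(x_1)(-1)^{x_1}\Gamma(x_1)$ and of $k(x_2)\Gamma(x_2)$. The classes of $(-1)^{x_1}\Gamma(x_1)$ and $\Gamma(x_2)$ are non-zero by Gosper's criterion \cite[Chapter 5]{PWZ}, since the equations $\mp t\,q(t+1)-q(t)=1$ have no polynomial solution $q$.
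\end{ex}

\end{document}
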